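\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\HP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nb}{\bar{n}_0}
\newcommand{\ms}{m_\star}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of eventual smoothness in a singular chemotaxis-Stokes system}
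\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} In a smoothly bounded domain $\Omega\subset\R^2$, the system
\begin{align*}
\left\{\begin{array}{r@{\;}l}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(\frac nc\nabla c),\\
c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t+\nabla P&=\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0,
\end{array}\right.
\end{align*}
with no-flux and no-slip boundary conditions has global generalized solutions. Black proved that they become smooth after a waiting time, and stabilize, whenever the mass $\io n_0$ is small. We give a short proof of this theorem. The Poincar\'e--Sobolev inequality shows that the solution is at some instant close to equilibrium in $L^2$. A single semigroup estimate then turns this into exponential decay in $L^\infty$, and the rest is linear regularity theory. Neither a conditional energy functional nor the Trudinger--Moser inequality is needed.

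\smallskip
\noindent\textbf{Keywords:} chemotaxis, Stokes, singular sensitivity, generalized solution, eventual regularity, stabilization

\noindent\textbf{MSC (2020):} 35B65, 35B40 (primary), 35K51, 35Q92, 92C17
\end{abstract}

\section{Introduction}\label{sec:intro}

To explain the traveling bands formed by bacteria in search of food, Keller and Segel \cite{KS} proposed a model whose prototype is
\begin{align}\label{KS}
n_t=\Delta n-\nabla\cdot\Big(\frac nc\nabla c\Big),\qquad c_t=\Delta c-nc.
\end{align}
Here cells of density $n$ respond to the relative gradient of a nutrient $c$ which they consume. Consumption drives $c$ towards zero, where the sensitivity is singular, and this makes regularity hard to obtain. In planar domains Winkler constructed global generalized solutions of \eqref{KS} for large data \cite{Win16a}, and showed that those of small mass are eventually smooth \cite{Win16b}.

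\medskip
\noindent\textbf{The system with fluid interaction.} If the cells are carried by a slow flow and act on it through buoyancy, as in \cite{Tuval}, one arrives at
\begin{align}\label{CS}
\left\{\begin{array}{r@{\;}l@{\qquad}l}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(\frac nc\nabla c),&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=\Delta c-nc,&x\in\Omega,\ t>0,\\
u_t+\nabla P&=\Delta u+n\nabla\phi,\quad\nabla\cdot u=0,&x\in\Omega,\ t>0,
\end{array}\right.
\end{align}
together with
\begin{align}
\partial_\nu n=\partial_\nu c=0,\quad u=0\qquad&\text{on }\partial\Omega\times(0,\infty),\label{BC}\\
(n,c,u)(\cdot,0)=(n_0,c_0,u_0)\qquad&\text{in }\Omega.\label{IC}
\end{align}
We fix a bounded domain $\Omega\subset\R^2$ with smooth boundary and a potential $\phi\in C^2(\bO)$. The initial data are to satisfy
\begin{align}\label{IR}
\left\{\begin{array}{l}
n_0\in C^0(\bO),\quad n_0\ge0,\quad n_0\not\equiv0,\\
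c_0\in W^{1,\infty}(\Omega),\quad c_0>0\text{ in }\bO,\\
u_0\in D(A_r^\alpha)\quad\text{for some }\alpha\in(\frac12,1)\text{ and all }r\in(1,\infty),
\end{array}\right.
\end{align}
where $A_r$ is the Stokes operator in $L^r_\sigma(\Omega)$. Global solvability is due to Wang.

\begin{thmx}[\cite{Wang}]\label{thmA}
If \eqref{IR} holds, then \eqref{CS}--\eqref{IC} has a global generalized solution $(n,c,u)$, which is obtained as the almost everywhere limit of the approximate solutions described in Lemma~\ref{lem:approx} below.
\end{thmx}

\noindent\textbf{Main result.} We give a new proof of the main theorem of Black \cite[Theorem 1.1]{Black}. The rates in \eqref{rate1} and \eqref{rate2} are not part of the original statement, but the argument yields them directly.

\begin{theorem}\label{thm:main}
There is $\ms=\ms(\Omega,\phi)>0$ with the following property. Let $(n_0,c_0,u_0)$ satisfy \eqref{IR} and
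\begin{align*}
\io n_0\le\ms,
\end{align*}
and let $(n,c,u)$ be the solution from Theorem~\ref{thmA}. Then there is $T>0$ such that, after modification on a null set,
\begin{align*}
n,c\in C^{2,1}(\bO\times[T,\infty)),\qquad u\in C^{2,1}(\bO\times[T,\infty);\R^2),\qquad c>0\ \text{ in }\bO\times[T,\infty),
\end{align*}
and such that $(n,c,u)$, with some $P\in C^{1,0}(\bO\times[T,\infty))$, solves \eqref{CS}, \eqref{BC} classically for $t>T$. Moreover, with $\nb:=\frac1{|\Omega|}\io n_0$,
\begin{align*}
n(\cdot,t)\to\nb,\qquad c(\cdot,t)\to0,\qquad u(\cdot,t)\to0,\qquad\frac{\nabla c(\cdot,t)}{c(\cdot,t)}\to0\qquad\text{in }L^\infty(\Omega)
\end{align*}
as $t\to\infty$. More precisely, there are $\kappa=\kappa(\Omega)>0$ and a constant $C>0$, depending on the data, such that for all $t\ge T$,
\begin{gather}
\|n(\cdot,t)-\nb\|_{L^\infty(\Omega)}+\Big\|\frac{\nabla c(\cdot,t)}{c(\cdot,t)}\Big\|_{L^\infty(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-\kappa t},\label{rate1}\\
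C^{-1}e^{-\nb t}\le c(\cdot,t)\le Ce^{-\nb t}\quad\text{in }\bO.\label{rate2}
\end{gather}
\end{theorem}

\noindent\textbf{Relation to earlier work.} Let $z=-\ln(c/\|c_0\|_{L^\infty(\Omega)})$. The proof in \cite{Black}, which builds on \cite{Win16b}, is centered on the functional $\io n\ln\frac n\mu+\frac12\io|\nabla z|^2$. This functional is shown to become small, by means of the Trudinger--Moser inequality, and to decrease from then on. A second differential inequality controls $\io n^2+\io|\nabla z|^4$. It is followed by an $L^\infty$ bound for $n$, H\"older bounds for $n$, $u$ and $\nabla z$, and Schauder estimates. Stabilization is proved by a separate argument. Conditional energy functionals of this kind also underlie the later results of Liu \cite{Liu} for the Navier--Stokes version of \eqref{CS}, of Fuest \cite{Fuest} for slow consumption, and of Huang, Pang and Wang \cite{HPW} for indirect consumption. The last of these includes exponential rates.

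We keep the general plan of these works, which is to find a time at which the solution is small and to continue from there. We also keep their starting point, the time-averaged bounds for $\nabla z$ and $\nabla\ln(n+1)$ from \cite{Win16a,Wang}. What lies between these bounds and the final linear regularity theory is replaced by two observations.
\begin{enumerate}[(1)]
\item In the plane, $\|n-\nb\|_{L^2}\le C\|\nabla n\|_{L^1}\le C\|n+1\|_{L^2}\|\nabla\ln(n+1)\|_{L^2}$. If the last factor is small, absorption shows that $n-\nb$ is small in $L^2$, and not merely in $L\log L$ (Lemma~\ref{lem:entry}).
\item The triple $(n-\nb,\nabla z,u)$ solves a system with quadratic nonlinearities, for which smallness in $L^2$ is enough to run a small-data argument in time-weighted norms. This gives boundedness and stabilization in $L^\infty$ in one step (Lemma~\ref{lem:decay}).
\end{enumerate}
The technique in (2) is that of Kato \cite{Kato}. For chemotaxis systems in bounded domains it was developed by Winkler \cite{Win10}, Cao \cite{Cao}, and Cao and Lankeit \cite{CL}. The Poincar\'e--Sobolev inequality also occurs in \cite{Black}, where it is combined with a bound for $\int\!\!\int|\nabla n|^2/n$ in the proof of stabilization. Our contribution is to apply it at the outset and to connect it with (2).

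Apart from Wang's construction, which defines the solution under study, we quote only linear estimates and embedding inequalities. We do not treat the second result of \cite{Black}, on global classical solutions under further smallness conditions, nor the Navier--Stokes case.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\bar w$ for the mean of $w$ over $\Omega$, and
\begin{align*}
m:=\io n_0>0,\qquad\br{t}:=\min\{t,1\}.
\end{align*}
The Neumann heat semigroup is denoted by $e^{t\Delta}$ and the Helmholtz projection by $\HP$. The operator $A=A_2=-\HP\Delta$ has domain $W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)\cap L^2_\sigma(\Omega)$. We fix $K_P>0$ such that the Poincar\'e--Sobolev inequalities
\begin{align}\label{poinc}
\|w-\bar w\|_2\le K_P\|\nabla w\|_1\qquad\text{and}\qquad\|w-\bar w\|_\infty\le K_P\|\nabla w\|_\infty
\end{align}
hold for all $w\in C^1(\bO)$.

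\section{Basic properties of the linear subproblems}\label{sec:linear}

\subsection{Semigroup estimates}

\begin{lemma}\label{lem:semi}
There are $\kappa>0$ and $K>0$, depending only on $\Omega$, such that for $r\in\{6,\infty\}$, all $t>0$ and all scalar or vector valued $w\in C^1(\bO)$,
\begin{align}
\|e^{t\Delta}w\|_r&\le K\br{t}^{\frac1r-\frac12}e^{-2\kappa t}\|w\|_2&&\text{if }\bar w=0,\label{s1}\\
\|\nabla e^{t\Delta}w\|_r&\le K\br{t}^{\frac1r-\frac12}e^{-2\kappa t}\|\nabla w\|_2,\label{s2}\\
\|\nabla e^{t\Delta}w\|_r&\le K\br{t}^{\frac1r-\frac56}e^{-2\kappa t}\|w\|_3,\label{s3}\\
\|e^{t\Delta}\nabla\cdot w\|_r&\le K\br{t}^{\frac1r-\frac56}e^{-2\kappa t}\|w\|_3&&\text{if }w\cdot\nu=0\text{ on }\partial\Omega.\label{s4}
\end{align}
For all $w\in L^2(\Omega;\R^2)$ we also have $\|e^{-tA}\HP w\|_2\le e^{-2\kappa t}\|w\|_2$ and
\begin{align}
\|e^{-tA}\HP w\|_r&\le K\br{t}^{\frac1r-\frac12}e^{-2\kappa t}\|w\|_2,\label{s5}\\
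\|e^{-tA}\HP w\|_2&\le K\br{t}^{-\frac12}e^{-2\kappa t}\|w\|_1.\label{s6}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be smaller than the first nonzero Neumann eigenvalue of $-\Delta$ and the first eigenvalue of $A$, and put $\kappa:=\lambda/4$. Then \eqref{s1}--\eqref{s4} are special cases of the $L^p$-$L^q$ estimates of \cite[Lemma 1.3]{Win10} and \cite[Lemma 2.1]{Cao}, in the form collected in \cite[Lemma 2.1]{CL}.

For $\psi:=e^{-tA}\HP w$ the spectral theorem gives $\|\psi\|_2\le e^{-\lambda t}\|w\|_2$ and $\|A\psi\|_2\le t^{-1}e^{-\lambda t/2}\|w\|_2$. Since $\|\psi\|_{W^{2,2}}\le C\|A\psi\|_2$, the Gagliardo--Nirenberg inequality $\|\psi\|_r\le C\|\psi\|_{W^{2,2}}^{1/2-1/r}\|\psi\|_2^{1/2+1/r}$ yields \eqref{s5}. As $e^{-tA}\HP$ is self-adjoint in $L^2(\Omega;\R^2)$, \eqref{s6} is the dual of \eqref{s5} with $r=\infty$.
\end{proof}

With this $\kappa$ we define the weights
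\begin{align*}
\omega_r(t):=\br{t}^{\frac1r-\frac12}e^{-\kappa t},\qquad t>0,\quad r\in\{6,\infty\}.
\end{align*}
They obey the following variant of \cite[Lemma 1.2]{Win10}.

\begin{lemma}\label{lem:conv}
There is $C>0$ such that for $r\in\{6,\infty\}$ and all $t>0$,
\begin{align*}
\int_0^t\br{t-s}^{\frac1r-\frac56}e^{-2\kappa(t-s)}\big(\omega_6(s)+\omega_6^2(s)\big)\dd s\le C\omega_r(t).
\end{align*}
\end{lemma}

\begin{proof}
Let $a:=\frac56-\frac1r\in(0,1)$. Both $\omega_6(s)$ and $\omega_6^2(s)$ are at most $\br{s}^{-2/3}e^{-\kappa s}$. Splitting at $s=t/2$, and using $e^{-\kappa(t-s)}\le e^{-\kappa s}$ on the first half, we find
\begin{align*}
\int_0^t\br{t-s}^{-a}e^{-\kappa(t-s)}\br{s}^{-\frac23}\dd s
&\le2\br{t}^{-a}\int_0^{t/2}\br{s}^{-\frac23}e^{-\kappa s}\dd s+2\br{t}^{-\frac23}\int_0^{t/2}\br{s}^{-a}e^{-\kappa s}\dd s\\
&\le C\br{t}^{\frac13-a}.
\end{align*}
Since $\frac13-a=\frac1r-\frac12$, multiplication by $e^{-\kappa t}$ gives the claim.
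\end{proof}

\subsection{Regularity of the heat and Stokes equations}

Let $W^{2,1}_5$ denote the space of functions $w$ on a cylinder with $w,\nabla w,D^2w,w_t\in L^5$, and fix $\theta:=\frac16$. We shall use the following classical facts.

\begin{lemma}\label{lem:lin}
Let $t_1<t_2<t_3$, $Q:=\Omega\times(t_1,t_3)$, $Q':=\Omega\times(t_2,t_3)$ and $L>0$. There is $C>0$ such that the following holds for all $w\in C^{2,1}(\bar Q)$.
\begin{enumerate}[(i)]
\item If $w_t-\Delta w+b\cdot\nabla w=g$ with $|b|\le L$ and $\partial_\nu w=0$ on $\partial\Omega$, or if $w(\cdot,t)\in D(A)$ for all $t$ and $w_t+Aw=\HP g$, then
\begin{align*}
\|w\|_{W^{2,1}_5(Q')}\le C\big(\|g\|_{L^5(Q)}+\|w\|_{L^5(Q)}\big).
\end{align*}
\item If $w_t-\Delta w=g$ and $\partial_\nu w=0$ on $\partial\Omega$, then
\begin{align*}
\|w\|_{C^{2+\theta,1+\theta/2}(\bar Q')}\le C\big(\|g\|_{C^{\theta,\theta/2}(\bar Q)}+\|w\|_{C^{\theta,\theta/2}(\bar Q)}\big).
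\end{align*}
\end{enumerate}
Furthermore:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $\|w\|_{C^{\theta,\theta/2}(\bar Q)}+\|\nabla w\|_{C^{\theta,\theta/2}(\bar Q)}\le C\|w\|_{W^{2,1}_5(Q)}$ for all $w\in W^{2,1}_5(Q)$.
\item If $w\in D(A)$ and $Aw=\HP g$ with $g\in W^{1,5}(\Omega)$, then $\|w\|_{W^{3,5}(\Omega)}\le C\|g\|_{W^{1,5}(\Omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), multiply $w$ by a smooth function of $t$ which vanishes near $t_1$ and equals $1$ on $[t_2,t_3]$. Then (i) is maximal $L^5$ regularity (\cite{HP}, \cite[Theorem 2.8]{GS}), the drift being absorbed by means of $\|\nabla w\|_5\le\eta\|w\|_{W^{2,5}}+C_\eta\|w\|_5$, and (ii) is the Schauder estimate \cite[Theorem IV.5.3]{LSU}. Part (iii) is \cite[Lemma II.3.3]{LSU}, as $\theta<1-\frac45$. Part (iv) is \cite[Theorem IV.6.1]{Galdi}.
\end{proof}

\section{Approximate solutions and logarithmic rescaling}\label{sec:approx}

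The definition of a generalized solution (\cite[Definition 2.1]{Wang}) plays no role below. Only the way in which the solution is constructed matters. Fix a smooth function $\rho\colon[0,\infty)\to[0,1]$ with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$. For $\eps\in(0,1)$ let $f_\eps(s):=\int_0^s\rho(\eps\sigma)\dd\sigma$, so that
\begin{align}\label{f}
f_\eps(0)=0,\qquad0\le f_\eps'\le1,\qquad f_\eps(s)=s\quad\text{for }0\le s\le\tfrac1\eps.
\end{align}
The regularized system is
\begin{align}\label{CSeps}
\left\{\begin{array}{r@{\;}l}
n_{\eps t}+u_\eps\cdot\nabla n_\eps&=\Delta n_\eps-\nabla\cdot\Big(\frac{n_\eps f_\eps'(n_\eps)}{c_\eps}\nabla c_\eps\Big),\\
c_{\eps t}+u_\eps\cdot\nabla c_\eps&=\Delta c_\eps-f_\eps(n_\eps)c_\eps,\\
u_{\eps t}+\nabla P_\eps&=\Delta u_\eps+n_\eps\nabla\phi,\qquad\nabla\cdot u_\eps=0.
\end{array}\right.
\end{align}
The construction behind Theorem~\ref{thmA} reads as follows.

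\begin{lemma}[{\cite[Section 2]{Wang}}]\label{lem:approx}
Assume \eqref{IR}. For each $\eps\in(0,1)$, the problem \eqref{CSeps}, \eqref{BC}, \eqref{IC} has a global classical solution, with $n_\eps,c_\eps,u_\eps\in C^0(\bO\times[0,\infty))\cap C^{2,1}(\bO\times(0,\infty))$ and $P_\eps\in C^{1,0}(\bO\times(0,\infty))$. It satisfies
\begin{align*}
n_\eps\ge0,\qquad0<c_\eps\le\|c_0\|_\infty,\qquad\io n_\eps(\cdot,t)=m\quad\text{for all }t\ge0.
\end{align*}
Along some sequence $\eps_j\searrow0$ we have $(n_{\eps_j},c_{\eps_j},u_{\eps_j})\to(n,c,u)$ a.e.\ in $\Omega\times(0,\infty)$.
\end{lemma}

As usual we put $z_\eps:=-\ln(c_\eps/\|c_0\|_\infty)\ge0$ and $z_0:=z_\eps(\cdot,0)$, which does not depend on $\eps$. \emph{From here until Section~\ref{sec:proof} we omit the index $\eps$ in proofs and in the equations below.} In the new variables,
\begin{align}\label{CSz}
\left\{\begin{array}{r@{\;}l}
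n_t+u\cdot\nabla n&=\Delta n+\nabla\cdot\big(nf'(n)\nabla z\big),\\
z_t+u\cdot\nabla z&=\Delta z-|\nabla z|^2+f(n),\\
u_t+Au&=\HP(n\nabla\phi),
\end{array}\right.
\end{align}
with $\partial_\nu n=\partial_\nu z=0$ on $\partial\Omega$. Since $u$ is solenoidal and vanishes on $\partial\Omega$, integration of the second equation gives
\begin{align}\label{zint}
\ddt\io z+\|\nabla z\|_2^2=\io f(n)\le m\qquad\text{for all }t>0.
\end{align}

\section{Eventual smoothness of small-mass solutions}\label{sec:main}

Throughout this section we assume \eqref{IR}. We measure the distance from equilibrium by
\begin{align*}
E_{\eps,r}(t):=\|n_\eps(\cdot,t)-\nb\|_r+\|\nabla z_\eps(\cdot,t)\|_r+\|u_\eps(\cdot,t)\|_r,\qquad t>0,
\end{align*}
and in proofs we abbreviate $v:=n-\nb$ and $E_r:=E_{\eps,r}$. Note that $\bar v=0$ at all times.

\subsection{Smallness in \texorpdfstring{$L^2$}{L2} at one instant}

\begin{lemma}\label{lem:entry}
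For each $\delta>0$ there is $m_\delta=m_\delta(\Omega,\phi)>0$ such that if $m\le m_\delta$, then there is $t_0>0$ with the following property: for every $\eps\in(0,1)$ one can find $t_\eps\in[t_0,2t_0]$ with $E_{\eps,2}(t_\eps)\le\delta$.
\end{lemma}

\begin{proof}
Choose $t_0$ so large that
\begin{align}\label{t0}
mt_0\ge m+\io z_0\qquad\text{and}\qquad e^{-2\kappa t_0}\|u_0\|_2\le m.
\end{align}
We test the first equation in \eqref{CSz} with $\frac1{n+1}$. As $0\le\frac{nf'(n)}{n+1}\le1$, Young's inequality gives
\begin{align*}
\ddt\io\ln(n+1)=\|\nabla\ln(n+1)\|_2^2+\io\frac{nf'(n)}{n+1}\nabla\ln(n+1)\cdot\nabla z\ge\frac12\|\nabla\ln(n+1)\|_2^2-\frac12\|\nabla z\|_2^2.
\end{align*}
Subtracting this from \eqref{zint}, we see that $D:=\|\nabla\ln(n+1)\|_2^2+\|\nabla z\|_2^2$ satisfies
\begin{align*}
\ddt\io\big(z-\ln(n+1)\big)+\frac12D\le m.
\end{align*}
Since $z\ge0$ and $0\le\io\ln(n+1)\le m$, integration and \eqref{t0} yield
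\begin{align*}
\frac12\int_0^{2t_0}D(t)\dd t\le2mt_0+\io z_0+m\le3mt_0.
\end{align*}
Hence $D(t_\eps)\le6m$ for some $t_\eps\in[t_0,2t_0]$. In particular $\|\nabla z(\cdot,t_\eps)\|_2\le\sqrt{6m}$.

At the same instant, \eqref{poinc} and the Cauchy--Schwarz inequality show that
\begin{align*}
\|v\|_2\le K_P\|\nabla n\|_1\le K_P\|n+1\|_2\|\nabla\ln(n+1)\|_2\le K_P\sqrt{6m}\,\Big(\|v\|_2+(1+\nb)|\Omega|^{\frac12}\Big).
\end{align*}
If $m\le|\Omega|$ and $K_P\sqrt{6m}\le\frac12$, we can absorb $\|v\|_2$ and obtain $\|v(\cdot,t_\eps)\|_2\le4K_P\sqrt{6m|\Omega|}$.

Finally, Duhamel's formula, \eqref{s6} and \eqref{t0} give
\begin{align*}
\|u(\cdot,t_\eps)\|_2\le e^{-2\kappa t_\eps}\|u_0\|_2+K\|\nabla\phi\|_\infty\,m\int_0^\infty\br{s}^{-\frac12}e^{-2\kappa s}\dd s\le C_1m
\end{align*}
with $C_1=C_1(\Omega,\phi)$. All three bounds involve only $m$, $\Omega$ and $\phi$, and they tend to zero with $m$.
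\end{proof}

\subsection{From smallness in \texorpdfstring{$L^2$}{L2} to uniform stabilization}

\begin{lemma}\label{lem:decay}
There is $\delta=\delta(\Omega,\phi)\in(0,1)$ such that if $\nb\le\delta$, and if $E_{\eps,2}(t_1)\le\delta$ for some $\eps\in(0,1)$ and $t_1>0$, then
\begin{align*}
E_{\eps,\infty}(t)\le e^{-\kappa(t-t_1)}\qquad\text{for all }t\ge t_1+1.
\end{align*}
\end{lemma}

\begin{proof}
We shift time so that $t_1=0$. The solution then belongs to $C^{2,1}(\bO\times[0,\infty))$. The number $\delta$ will be chosen at the end, and the constants $C_1,C_2,C_3$ depend only on $\Omega$ and $\phi$. Put
\begin{align*}
F:=nf'(n)\nabla z-vu\qquad\text{and}\qquad G:=f(n)-f(\nb)-|\nabla z|^2-u\cdot\nabla z.
\end{align*}
Then $F\cdot\nu=0$ on $\partial\Omega$. Since $\nabla e^{t\Delta}$ annihilates constants and $\HP\nabla\phi=0$, Duhamel's formula for \eqref{CSz} reads
\begin{align}\label{duh}
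\begin{aligned}
v(t)&=e^{t\Delta}v(0)+\int_0^te^{(t-s)\Delta}\nabla\cdot F(s)\dd s,\\
\nabla z(t)&=\nabla e^{t\Delta}z(0)+\int_0^t\nabla e^{(t-s)\Delta}G(s)\dd s,\\
u(t)&=e^{-tA}u(0)+\int_0^te^{-(t-s)A}\HP\big(v(s)\nabla\phi\big)\dd s.
\end{aligned}
\end{align}
By \eqref{f} we have $|nf'(n)|\le|v|+\delta$ and $|f(n)-f(\nb)|\le|v|$. H\"older's inequality therefore gives
\begin{align}\label{FG}
\|F\|_3\le E_6^2+C_1\delta E_6,\qquad\|G\|_3\le E_6^2+C_1\|v\|_6,\qquad\|v\nabla\phi\|_2\le C_1\|v\|_6.
\end{align}
For $\tau>0$ let
\begin{align*}
N=N(\tau):=\sup_{0<t\le\tau}\frac{E_6(t)}{\omega_6(t)}\qquad\text{and}\qquad V=V(\tau):=\sup_{0<t\le\tau}\frac{\|v(t)\|_6}{\omega_6(t)}.
\end{align*}
We estimate the initial terms in \eqref{duh} by \eqref{s1}, \eqref{s2} and \eqref{s5}. For the integrals we use \eqref{s4}, \eqref{s3} and \eqref{s5}, respectively, followed by \eqref{FG} and Lemma~\ref{lem:conv}. (In the last integral, note that $\br{t}^{1/r-1/2}\le\br{t}^{1/r-5/6}$.) For $r\in\{6,\infty\}$ and $0<t\le\tau$ this yields
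\begin{align}
\|v(t)\|_r&\le C_2\,\omega_r(t)\,\big(\delta+\delta N+N^2\big),\label{estv}\\
\|\nabla z(t)\|_r+\|u(t)\|_r&\le C_2\,\omega_r(t)\,\big(\delta+N^2+V\big).\label{estz}
\end{align}
The term $V$ in \eqref{estz} has no small coefficient, but \eqref{estv} with $r=6$ says that $V\le C_2(\delta+\delta N+N^2)$. Inserting this and adding, we obtain with some $C_3\ge1$
\begin{align}\label{key}
E_r(t)\le C_3\,\omega_r(t)\,\big(\delta+\delta N+N^2\big)\qquad\text{for }r\in\{6,\infty\}\text{ and }0<t\le\tau.
\end{align}

Now let $\eta:=\frac1{4C_3}$ and $\delta:=\eta^2$. Whenever $N(\tau)\le\eta$, we have $C_3(\delta+\delta N+N^2)\le3C_3\eta^2=\frac34\eta$, so that \eqref{key} with $r=6$ improves the bound to $N(\tau)\le\frac34\eta$. The function $N$ is continuous. Moreover $N(\tau)\to0$ as $\tau\searrow0$, because $E_6$ is continuous on $[0,\infty)$ and $\omega_6(t)\to\infty$ as $t\searrow0$. Hence $N(\tau)\le\eta$ for all $\tau>0$. Taking $r=\infty$ in \eqref{key}, we conclude that $E_\infty(t)\le\omega_\infty(t)=e^{-\kappa t}$ for all $t\ge1$.
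\end{proof}

With $\delta$ from Lemma~\ref{lem:decay} and $m_\delta$ from Lemma~\ref{lem:entry} we define
\begin{align*}
\ms:=\min\{m_\delta,\delta|\Omega|\}.
\end{align*}

\begin{proposition}\label{prop:unif}
Let $m\le\ms$. Then there are $T_0>0$ and $C>0$ such that for all $\eps\in(0,\frac12)$ and $t\ge T_0$,
\begin{align}\label{unif}
E_{\eps,\infty}(t)\le e^{-\kappa(t-T_0)}\qquad\text{and}\qquad\|z_\eps(\cdot,t)-\nb t\|_\infty\le C,
\end{align}
and such that $f_\eps(n_\eps)=n_\eps$ and $f_\eps'(n_\eps)=1$ in $\bO\times[T_0,\infty)$.
\end{proposition}

\begin{proof}
Take $t_0$ from Lemma~\ref{lem:entry} and put $T_0:=2t_0+1$. Lemma~\ref{lem:decay} with $t_1=t_\eps$ gives the first estimate. In particular $n\le\nb+1\le2<\frac1\eps$ for $t\ge T_0$, so the last assertion follows from \eqref{f}.

By \eqref{zint} we have $0\le\bar z(T_0)\le\bar z_0+\nb T_0$, and for $t\ge T_0$,
\begin{align*}
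\Big|\ddt\big(\bar z(t)-\nb t\big)\Big|=\frac1{|\Omega|}\|\nabla z\|_2^2\le e^{-2\kappa(t-T_0)}.
\end{align*}
Thus $\bar z(t)-\nb t$ is bounded on $[T_0,\infty)$, uniformly in $\eps$. Since $\|z-\bar z\|_\infty\le K_P$ there by \eqref{poinc}, the second estimate follows.
\end{proof}

\subsection{Regularity estimates}

For $t\ge T_0$ the regularization is inactive and $n_\eps$, $\nabla z_\eps$ and $u_\eps$ are bounded. Higher regularity is therefore a matter of linear theory.

\begin{lemma}\label{lem:comp}
Let $m\le\ms$ and $T_0<\tau_1<\tau_2<\infty$. Then the family $(n_\eps,z_\eps,u_\eps)_{\eps\in(0,1/2)}$ is relatively compact in $C^{2,1}(\bO\times[\tau_1,\tau_2])$.
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded uniformly in $\eps\in(0,\frac12)$ on $\bO\times I$, for every compact interval $I\subset(T_0,\infty)$. By Proposition~\ref{prop:unif}, the functions $n$, $z$, $\nabla z$ and $u$ are bounded in $L^\infty$ and satisfy
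\begin{align}
z_t-\Delta z&=n-|\nabla z|^2-u\cdot\nabla z,\label{linz}\\
n_t-\Delta n+(u-\nabla z)\cdot\nabla n&=n\Delta z,\label{linn}\\
u_t+Au&=\HP(n\nabla\phi).\label{linu}
\end{align}
We apply Lemma~\ref{lem:lin}\,(i) to these equations in the order given, and find that $z$, $n$ and $u$ are bounded in $W^{2,1}_5$. By Lemma~\ref{lem:lin}\,(iii), they and their gradients are bounded in $C^{\theta,\theta/2}$. Now Lemma~\ref{lem:lin}\,(ii), applied first to \eqref{linz} and then to \eqref{linn} with the drift moved to the right, shows that $z$ and $n$ are bounded in $C^{2+\theta,1+\theta/2}$. This gives compactness of these two components.

For $u$ we consider the difference quotients $\partial_t^hu:=(u(\cdot,\cdot+h)-u)/h$ with $h\in(0,1)$. They solve \eqref{linu} with $n$ replaced by $\partial_t^hn$. Both $\partial_t^hu$ and $\partial_t^hn$ are bounded in $L^5$ uniformly in $h$, because $u_t$ and $n_t$ are bounded in $L^5$. Using Lemma~\ref{lem:lin}\,(i) and letting $h\searrow0$, we see that $u_t$ is bounded in $W^{2,1}_5$. Hence $u_t$ and $\nabla u_t$ are bounded in $C^{\theta,\theta/2}$. As $Au=\HP(n\nabla\phi-u_t)$ and $\phi\in C^2(\bO)$, Lemma~\ref{lem:lin}\,(iv) now bounds $u(\cdot,t)$ in $W^{3,5}(\Omega)$, locally uniformly in $t$. This space embeds compactly into $C^2(\bO)$, so Ehrling's lemma and the bound for $u_t$ show that $u$ is equicontinuous in time with values in $C^2(\bO)$. By the Arzel\`a--Ascoli theorem, $u$ is relatively compact in $C^0([\tau_1,\tau_2];C^2(\bO))$, and $u_t$ is relatively compact in $C^0(\bO\times[\tau_1,\tau_2])$.
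\end{proof}

\subsection{Passage to the limit. Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $m\le\ms$, take $T_0$ from Proposition~\ref{prop:unif} and put $T:=T_0+1$. By Lemma~\ref{lem:comp} and a diagonal argument, $(n_\eps,z_\eps,u_\eps)$ converges in $C^{2,1}_{loc}(\bO\times(T_0,\infty))$ along a subsequence of the sequence $(\eps_j)$ from Lemma~\ref{lem:approx}. So does $c_\eps=\|c_0\|_\infty e^{-z_\eps}$, and its limit is positive. By Lemma~\ref{lem:approx}, the limit of $(n_\eps,c_\eps,u_\eps)$ coincides a.e.\ with $(n,c,u)$. This proves the asserted regularity and positivity.

We normalize the pressure by $\io P_\eps(\cdot,t)=0$. Since $\nabla P_\eps=\Delta u_\eps+n_\eps\nabla\phi-u_{\eps t}$, \eqref{poinc} shows that $P_\eps$ converges in $C^{1,0}_{loc}(\bO\times(T_0,\infty))$ to some $P$. For $t\ge T_0$ and $\eps<\frac12$ the system \eqref{CSeps} coincides with \eqref{CS}, by Proposition~\ref{prop:unif}. Hence $(n,c,u,P)$ solves \eqref{CS}, \eqref{BC} classically for $t\ge T$.

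Finally, $\nabla z_\eps=-\nabla c_\eps/c_\eps$, so the two estimates in \eqref{unif} become \eqref{rate1} and \eqref{rate2} in the limit. As $\nb>0$, these imply all four convergence statements.
\end{proof}

\end{document}
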